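\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNo}{\mathbb{N}\cup\{0\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\asdimB}{\mathrm{asdim}_{\mathbf{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Borel asymptotic dimension of the Roller boundary via nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Oyakawa's theorem that the Roller compactification of a countable $D$-dimensional CAT(0) cube complex, viewed as a Borel graph, is smooth and has Borel asymptotic dimension at most $D$. The cover is read off from the Jordan normal form of a matrix attached to a finite poset of hyperplanes. Wright's bound on the usual asymptotic dimension is not used; it follows from the proof, with linear control.
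\end{abstract}

\section{Introduction}

A metric space has asymptotic dimension at most $D$ if, for every $r$, its points can be colored with $D+1$ colors so that monochromatic sequences with steps of length at most $r$ have uniformly bounded diameter. The Borel asymptotic dimension of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJM23} requires the coloring to be Borel as well. Natural examples on which to compute it come from CAT(0) cube complexes, whose Roller compactifications carry Borel graphs with median components. The aim of this paper is to give an elementary proof of the following result of Oyakawa \cite[Theorem 1.1]{Oya25}. No local finiteness is assumed.

\begin{thm}\label{thm:main}
    Let $X$ be a countable CAT(0) cube complex of dimension $D \in \NNo$, and let $G_{\R(X)}$ be the Borel median graph on its Roller compactification $\R(X)$. Then the connected components of $G_{\R(X)}$ form a smooth countable Borel equivalence relation, and $\asdimB(\R(X),G_{\R(X)}) \le D$.
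\end{thm}

The $1$-skeleton of $X$ is one of the components, so Theorem \ref{thm:main} contains Wright's theorem \cite{Wri12} that $X$ has asymptotic dimension at most $D$. Wright builds a controlled coloring of the hyperplanes, collapses one color class, deforms the quotient map to a contraction into an infinite dimensional cube, projects back to the quotient, and iterates. The proof in \cite{Oya25} constructs standard Borel spaces of cubes, hyperplanes, and quotients, carries out each of these steps measurably, and ends with a Borel triangulation. Arzhantseva, Niblo, Wright, and Zhang \cite{ANWZ18} gave a more direct proof that the usual asymptotic dimension is finite, but it loses the bound $D$.

We use none of these constructions. Instead, we deduce Theorem \ref{thm:main} from a statement about finite partially ordered sets (see Definition \ref{def:poset} for terminology).

\begin{prop}\label{prop:intro coloring}
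    Let $D \in \NNo$ and $r \in \NN$. One can assign to each finite poset $F$ a color $c(F) \in \{0,\dots,D\}$, depending only on the isomorphism type of $F$, so that the following holds. If $x_0,\dots,x_m$ are finite ideals of a poset $P$, all of width at most $D$ and of the same color, and $\#(x_{p-1} \triangle x_p) \le r$ for $1 \le p \le m$, then
    \begin{align*}
        \#(x_0 \triangle x_m) \le 2D^2(D+1)(r+1).
    \end{align*}
\end{prop}

We apply this to the finite poset of hyperplanes that separate a point of $\R(X)$ from a base point of its component. This approach has three features. First, measurability is automatic, because there are only countably many finite sets of hyperplanes. Second, the only outside results needed are Dilworth's theorem, the Jordan normal form, and three basic facts about hyperplanes. Third, the bound is linear in $r$, so the vertex set of $X$ has Assouad--Nagata dimension at most $D$ (Remark \ref{rem:Wright}). A linear version of the criterion of \cite{ANWZ18} appears in \cite{BCGO26}, but we do not know an earlier proof of linear control with $D+1$ colors. The same coloring also recovers Oyakawa's more general result on smooth Borel median graphs (Corollary \ref{cor:smooth median graph}).

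To prove Proposition \ref{prop:intro coloring}, we attach to a finite poset a generic nilpotent matrix. If the width is at most $D$, this matrix has at most $D$ Jordan blocks, and their sizes give a Lipschitz map from ideals to $\ZZ^D$. The key point is that a path along which only $b$ different block sizes occur has endpoints at distance at most $2Db$. It then suffices to pull back the standard coloring of $\ZZ^D$ by $D+1$ shifted grids.

Several ingredients are borrowed. The description of a CAT(0) cube complex by ideals of hyperplanes is standard \cite{BC93,Rol98,AOS12}, and Dilworth's theorem was applied to it in \cite{BCGNW09}. The generic nilpotent matrix of a poset was studied by Saks \cite{Sak80} and Gansner \cite{Gan81}, who identified its block sizes with Greene's partition \cite{Gre76}; see the survey \cite{BF01}. The plan of pulling back a cover along a folding map to Euclidean space is modeled on the treatment of Euclidean buildings by Lang and Schlichenmaier \cite{LS05}. Our contribution is to use the block sizes as such a folding map for cube complexes, through Lemma \ref{lem:key} and Lemma \ref{lem:path estimate} (2).

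Section \ref{sec:Preliminary} fixes terminology and describes $\R(X)$ in terms of ideals. Section \ref{sec:nilpotent} contains two lemmas of linear algebra. We prove Proposition \ref{prop:intro coloring} in Section \ref{sec:coloring} and Theorem \ref{thm:main} in Section \ref{sec:main proof}.

\section{Preliminary}\label{sec:Preliminary}

We write $\NN=\{1,2,\dots\}$, $\#A$ for the cardinality of a set $A$, and $\triangle$ for symmetric difference.

\subsection{Partially ordered set}

\begin{defn}\label{def:poset}
    Let $P$ be a partially ordered set (poset). Subsets of $P$ carry the induced order. A poset has \emph{width at most $D$} if it has no $D+1$ pairwise incomparable elements. A subset $x \subset P$ is an \emph{ideal} if $h \in x$ and $k \le h$ imply $k \in x$. For ideals $x,y$, put $d(x,y)=\#(x \triangle y) \in [0,\infty]$. A \emph{path of length $N$} is a sequence of ideals $z_0,\dots,z_N$ with $d(z_{t-1},z_t)=1$ for $1 \le t \le N$.
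\end{defn}

\begin{thm}[Dilworth \cite{Dil50}]\label{thm:Dilworth}
    A finite poset of width at most $D$ can be partitioned into at most $D$ chains.
\end{thm}

\begin{lem}\label{lem:path}
    Ideals $x,y$ with $d(x,y)<\infty$ are joined by a path of length $d(x,y)$, each term of which is contained in $x$ or in $y$.
\end{lem}

\begin{proof}
    Since $y$ is an ideal, a maximal element of $x \setminus y$ is maximal in $x$, so removing it from $x$ leaves an ideal. Repeating this leads from $x$ to $x \cap y$ in $\#(x \setminus y)$ steps. Do the same from $y$ and join the two paths.
\end{proof}

\subsection{CAT(0) cube complex}\label{subsec:cube complex}

Let $X$ be a CAT(0) cube complex of dimension at most $D$, with vertex set $X^{(0)}$ and set of hyperplanes $\HH$. Fix $o \in X^{(0)}$. Each $h \in \HH$ splits $X^{(0)}$ into two nonempty \emph{halfspaces} $h^-$ and $h^+$, which determine $h$; we label them so that $o \in h^-$. Two hyperplanes $h,k$ \emph{cross} if all four sets $h^\pm \cap k^\pm$ are nonempty. We use the following basic facts (see \cite{Sag95,Rol98,Che00}).
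\begin{itemize}
    \item[(H1)] The distance between two vertices in the $1$-skeleton is the number of hyperplanes separating them.
    \item[(H2)] A set of pairwise crossing hyperplanes has at most $D$ elements.
    \item[(H3)] Finitely many pairwise intersecting halfspaces have a common vertex.
\end{itemize}

\begin{defn}\label{def:Roller}
    Order $\HH$ by $k \le h \iff h^+ \subset k^+$. For $v \in X^{(0)}$, put $\HH(o,v)=\{h \in \HH \mid v \in h^+\}$. The \emph{Roller compactification} $\R(X)$ is the closure of $\{\HH(o,v) \mid v \in X^{(0)}\}$ in $2^\HH$ with the product topology. The graph $G_{\R(X)}$ joins $x,y \in \R(X)$ when $\#(x \triangle y)=1$.
\end{defn}

\begin{rem}
    This is the usual definition, in which a point is a choice of one halfspace for each hyperplane: the set $x \subset \HH$ chooses $h^+$ if $h \in x$ and $h^-$ if $h \notin x$.
\end{rem}

\begin{lem}\label{lem:Roller}
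    The poset $\HH$ and the set $\R(X)$ have the following properties.
    \begin{itemize}
        \item[(1)] Each $h \in \HH$ has only finitely many elements below it.
        \item[(2)] Each $x \in \R(X)$ is an ideal of $\HH$ of width at most $D$.
        \item[(3)] The path metric of $G_{\R(X)}$, taken to be $\infty$ between different components, is $d(x,y)=\#(x \triangle y)$.
    \end{itemize}
\end{lem}

\begin{proof}
    (1) Take $v \in h^+$. Every $k \le h$ separates $o$ from $v$, so (H1) applies.

    (2) A set $x \subset \HH$ lies in $\R(X)$ if and only if any finitely many of the halfspaces it chooses have a common vertex. By (H3), it is equivalent that any two of them meet. Now $h^- \cap k^-$ always contains $o$, and $h^+ \cap k^-$ is empty exactly when $k \le h$. Hence
    \begin{align}\label{eq:Roller}
        \R(X)=\{x \subset \HH \mid x \text{ is an ideal and } h^+ \cap k^+ \neq \emptyset \text{ for all } h,k \in x\}.
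    \end{align}
    In particular, incomparable elements of $x \in \R(X)$ cross, and (H2) bounds the width.

    (3) The path metric is at least $d$ by the triangle inequality. By \eqref{eq:Roller}, an ideal contained in a point of $\R(X)$ belongs to $\R(X)$, so Lemma \ref{lem:path} gives the reverse inequality.
\end{proof}

\subsection{Descriptive set theory}

For Theorem \ref{thm:main} we need only two definitions. General references are \cite{Kec95,Kec25}.

\begin{defn}
    A Borel equivalence relation $E$ on a standard Borel space $Y$ is \emph{countable} if all its classes are countable. It is \emph{smooth} if its classes are the nonempty fibers of a Borel map from $Y$ to a standard Borel space.
\end{defn}

\begin{defn}[{\cite[Definition 3.2]{CJM23}}]\label{def:asdim}
    Let $G$ be a Borel graph with countable components on a standard Borel space $Y$, and let $d_G$ be its path metric. We write $\asdimB(Y,G) \le D$ if for each $r \in \NN$ there are Borel sets $U_0,\dots,U_D$ covering $Y$ and a constant $R<\infty$ with the following property: whenever $y_0,\dots,y_m$ lie in a single $U_j$ and $d_G(y_{p-1},y_p) \le r$ for $1 \le p \le m$, we have $d_G(y_0,y_m) \le R$.
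\end{defn}

\section{Invariant subspaces of a nilpotent operator}\label{sec:nilpotent}

In this section, we compare the Jordan normal forms of nearby invariant subspaces. Throughout, $T$ is a nilpotent linear operator on a finite dimensional vector space $V$ over any field.

\begin{defn}
    A $T$-invariant subspace $M \subset V$ is a direct sum of \emph{Jordan blocks}, that is, of subspaces with a basis $v,Tv,\dots,T^{\ell-1}v$, where $T^\ell v=0$. We call $\ell \ge 1$ the \emph{size} of the block. Let $\lambda_1(M) \ge \lambda_2(M) \ge \cdots$ be the list of block sizes, continued by zeros.
\end{defn}

\begin{lem}\label{lem:Lipschitz}
    If $M,M'$ are invariant subspaces with $TM \subset M'$, then $\lambda_i(M) \le \lambda_i(M')+1$ for all $i \in \NN$.
\end{lem}

\begin{proof}
    For $n \in \NN$, the number of blocks of $M$ of size at least $n$ is $\dim(T^{n-1}M \cap \ker T)$, and likewise for $M'$. Since $T^nM \subset T^{n-1}M'$, it follows that $\lambda_i(M) \ge n+1$ implies $\lambda_i(M') \ge n$.
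\end{proof}

The next lemma is the main step of the paper. Its hypothesis trivially gives $T^NM_N \subset M_0$. The lemma replaces the length $N$ by the number of block sizes that occur.

\begin{lem}\label{lem:key}
    Let $M_0,\dots,M_N$ be invariant subspaces with $TM_t \subset M_{t-1}$ for $1 \le t \le N$. If a finite set $B \subset \ZZ$ contains all block sizes of all the $M_t$, then $T^{\#B}M_N \subset M_0$.
\end{lem}

\begin{proof}
    For $n \in \NNo$, put
    \begin{align*}
        K_n=\ker T^n \quad\text{and}\quad S_n=M_0+\sum_{t=1}^N (M_t \cap K_n).
    \end{align*}
    Then $S_0=M_0$, and $TS_n \subset S_{n-1} \subset S_n$ for all $n \in \NN$.

    We claim that $S_n=S_{n-1}$ if $n \in \NN \setminus B$. Let $t \ge 1$ and decompose $M_t$ into Jordan blocks $J$, so that $M_t \cap K_n$ is the sum of the spaces $J \cap K_n$. The size $\ell$ of $J$ is not $n$. If $\ell<n$, then $J \subset M_t \cap K_{n-1} \subset S_{n-1}$. If $\ell>n$, then $J \cap K_n=T^{\ell-n}J \subset TM_t \subset M_{t-1}$. Therefore
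    \begin{align*}
        M_t \cap K_n \subset S_{n-1}+(M_{t-1} \cap K_n).
    \end{align*}
    Since $M_0 \subset S_{n-1}$, induction on $t$ gives $M_t \cap K_n \subset S_{n-1}$ for all $t$. This proves the claim.

    Using $TS_n \subset S_{n-1}$ for $n \in B$ and the claim for $n \notin B$, we obtain
    \begin{align*}
        T^{\#(B \cap [1,n])}S_n \subset M_0
    \end{align*}
    by induction on $n$. For $n=\dim V$ we have $K_n=V$, so $M_N \subset S_n$, and the lemma follows.
\end{proof}

\section{Coloring finite posets}\label{sec:coloring}

In this section, we realize ideals as invariant subspaces and prove Proposition \ref{prop:intro coloring}. Fix $D \in \NNo$.

\begin{defn}\label{def:shape}
    For a finite poset $F$, let $T_F$ be the $F \times F$ matrix whose $(k,h)$ entry is an indeterminate $a_{k,h}$ if $k<h$, and is $0$ otherwise. We regard it as a matrix over the field of rational functions $\QQ(a_{k,h} \mid k<h)$. It is nilpotent, being strictly triangular with respect to a linear extension of $F$. Let $\lambda_1(F) \ge \lambda_2(F) \ge \cdots$ be the sizes of its Jordan blocks, continued by zeros.
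\end{defn}

\begin{rem}\label{rem:shape}
    The numbers $\lambda_i(F)$ are determined by the ranks of the powers of $T_F$. Hence they depend only on the isomorphism type of $F$ and do not change when the field is enlarged. For example, if $F$ is a disjoint union of mutually incomparable chains, they are the cardinalities of these chains.
\end{rem}

Lemma \ref{lem:few blocks} and Lemma \ref{lem:path estimate} (1) below are easy special cases of known results, namely the Saks--Gansner theorem and Fomin's monotonicity theorem (see \cite{BF01}). We prove them directly.

\begin{lem}\label{lem:few blocks}
    If a finite poset $F$ has width at most $D$, then $T_F$ has at most $D$ Jordan blocks.
\end{lem}

\begin{proof}
    Partition $F$ into at most $D$ chains by Theorem \ref{thm:Dilworth}. Substitute $a_{k,h}=1$ if $k$ immediately precedes $h$ in one of these chains, and $a_{k,h}=0$ otherwise. The resulting matrix has at least $\#F-D$ nonzero entries, no two in the same row or column, so its rank is at least $\#F-D$. A minor that is nonzero after a substitution is a nonzero polynomial, so $T_F$ also has rank at least $\#F-D$. The number of its blocks is $\dim\ker T_F \le D$.
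\end{proof}

\begin{lem}\label{lem:path estimate}
    Let $z_0,\dots,z_N$ be a path of ideals of a finite poset $P$, each of width at most $D$.
    \begin{itemize}
        \item[(1)] For $i \in \NN$ and $1 \le t \le N$, we have $|\lambda_i(z_t)-\lambda_i(z_{t-1})| \le 1$.
        \item[(2)] If $B=\{\lambda_i(z_t) \mid 1 \le i \le D,\ 0 \le t \le N\}$, then $d(z_0,z_N) \le 2D \cdot \#B$.
    \end{itemize}
\end{lem}

\begin{proof}
    Let $T=T_P$ act on the vector space with basis $(e_h)_{h \in P}$, so that
    \begin{align*}
        Te_h=\sum_{k<h}a_{k,h}e_k.
    \end{align*}
    For an ideal $z$, the subspace $M_z=\mathrm{span}\{e_h \mid h \in z\}$ is invariant, and $T$ acts on it by the matrix $T_z$. Thus $\lambda_i(M_z)=\lambda_i(z)$ by Remark \ref{rem:shape}. If $z$ and $z'=z \sqcup \{g\}$ are both ideals, then $g$ is maximal in $z'$, so $e_g$ does not occur in $Te_h$ for any $h \in z'$. Hence $TM_{z'} \subset M_z$, and clearly $TM_z \subset M_{z'}$. Consequently,
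    \begin{align}\label{eq:neighbors}
        TM_{z_t} \subset M_{z_{t-1}} \quad\text{and}\quad TM_{z_{t-1}} \subset M_{z_t} \qquad (1 \le t \le N).
    \end{align}

    (1) Apply Lemma \ref{lem:Lipschitz} to both inclusions in \eqref{eq:neighbors}.

    (2) Write $x=z_0$, $y=z_N$, and $b=\#B$. By Lemma \ref{lem:few blocks}, each $M_{z_t}$ has at most $D$ blocks, so all its block sizes lie in $B$. Lemma \ref{lem:key} and \eqref{eq:neighbors} give $T^bM_y \subset M_x \cap M_y=M_{x \cap y}$. Since $T^b$ lowers the dimension of each block of $M_y$ by at most $b$,
    \begin{align*}
        \#(y \setminus x)=\dim M_y-\dim M_{x \cap y} \le \dim M_y-\dim T^bM_y \le Db.
    \end{align*}
    Reversing the path gives $\#(x \setminus y) \le Db$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intro coloring}]
    For $j \in \{0,\dots,D\}$, put
    \begin{align*}
        Z_j=\{(r+1)n \mid n \in \ZZ,\ n \equiv j \bmod (D+1)\}.
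    \end{align*}
    These sets are at distance at least $r+1$ from one another, so each integer is within distance $r/2$ of at most one of them. Given a finite poset $F$, there is therefore an index $j$ such that each of the $D$ numbers $\lambda_1(F),\dots,\lambda_D(F)$ is at distance greater than $r/2$ from $Z_j$. Let $c(F)$ be the least such $j$.

    Let $x_0,\dots,x_m$ be as in the statement, with common color $j$. Replacing $P$ by $x_0 \cup \dots \cup x_m$, we may assume that $P$ is finite. Join each $x_{p-1}$ to $x_p$ by Lemma \ref{lem:path}. This gives a path $z_0,\dots,z_N$ from $x_0$ to $x_m$ of ideals of width at most $D$, in which every term is at most $r/2$ steps from some $x_p$.

    Fix $i \in \{1,\dots,D\}$. By Lemma \ref{lem:path estimate} (1) and the definition of $c$, the integer $\lambda_i(z_t)$ never lies in $Z_j$, and it changes by at most $1$ at each step. It thus stays strictly between two consecutive elements of $Z_j$ and takes fewer than $(D+1)(r+1)$ values. So the set $B$ in Lemma \ref{lem:path estimate} (2) has at most $D(D+1)(r+1)$ elements, and $d(x_0,x_m) \le 2D^2(D+1)(r+1)$.
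\end{proof}

\begin{rem}\label{rem:Wright}
    Let $X$ be any CAT(0) cube complex of dimension at most $D$, with base vertex $o$. By (H1) and Lemma \ref{lem:Roller} (2), the map $v \mapsto \HH(o,v)$ embeds $X^{(0)}$ isometrically into the set of finite ideals of $\HH$ of width at most $D$. Coloring $v$ by $c(\HH(o,v))$ therefore proves Wright's theorem. Since the bound is at most $4D^2(D+1)r$, it also shows that $X^{(0)}$ has Assouad--Nagata dimension at most $D$. For a tree, $\lambda_1$ is the distance from $o$, and we get the familiar coloring by alternating annuli.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main proof}

In this section, we choose a base point in each component of $G_{\R(X)}$ and apply Proposition \ref{prop:intro coloring}. The base point is the one that \cite{Oya25} obtains from \cite[Proposition 2.9]{Gen21}; here we define it by a formula.

\begin{proof}[Proof of Theorem \ref{thm:main}]
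    The set $\HH$ is countable, so $2^\HH$ and $\R(X)$ are compact metrizable and $d(x,y)=\#(x \triangle y)$ is Borel. By Lemma \ref{lem:Roller} (3), $d$ is the path metric of $G_{\R(X)}$. Hence $G_{\R(X)}$ is a Borel graph, and its components form a countable Borel equivalence relation.

    For $x \in \R(X)$, define
    \begin{align*}
        s(x)=\{h \in \HH \mid h \le k \text{ for infinitely many } k \in x\}
        \quad\text{and}\quad F(x)=x \setminus s(x).
    \end{align*}
    Since $x$ is an ideal, $s(x) \subset x$. The condition $h \in s(x)$ reads $\sum_{k \ge h}1_x(k)=\infty$, so $s$ and $F$ are Borel maps from $\R(X)$ to $2^\HH$.

    The set $F(x)$ is finite. Indeed, each of its elements lies above or equals a minimal element of $F(x)$ by Lemma \ref{lem:Roller} (1). There are at most $D$ such minimal elements by Lemma \ref{lem:Roller} (2). None of them is in $s(x)$, so each has only finitely many elements of $x$ above it.

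    If $d(x,y)<\infty$, then $s(x)=s(y)$ by the definition of $s$. Conversely, if $s(x)=s(y)$, then
    \begin{align}\label{eq:isometry}
        x \triangle y=F(x) \triangle F(y),
    \end{align}
    which is finite. Thus the components are the nonempty fibers of $s$, which proves smoothness.

    Let $r \in \NN$, take $c$ from Proposition \ref{prop:intro coloring}, and put
    \begin{align*}
        U_j=\{x \in \R(X) \mid c(F(x))=j\} \qquad (0 \le j \le D).
    \end{align*}
    These sets cover $\R(X)$. As $\HH$ has countably many finite subsets, each $U_j$ is a countable union of fibers of $F$, hence Borel. Suppose that $x_0,\dots,x_m \in U_j$ and $d(x_{p-1},x_p) \le r$ for $1 \le p \le m$. Then $s(x_p)=s(x_0)$ for all $p$, so the sets $F(x_p)$ are finite ideals of the poset $\HH \setminus s(x_0)$. They have width at most $D$ and color $j$. By \eqref{eq:isometry} and Proposition \ref{prop:intro coloring},
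    \begin{align*}
        d(x_0,x_m) \le 2D^2(D+1)(r+1).
    \end{align*}
    Therefore $\asdimB(\R(X),G_{\R(X)}) \le D$.
\end{proof}

We finish by showing that the same coloring gives \cite[Proposition 1.2]{Oya25}.

\begin{cor}\label{cor:smooth median graph}
    Let $G$ be a Borel graph on a standard Borel space $Y$, each component of which is the $1$-skeleton of a countable CAT(0) cube complex of dimension at most $D$. If the components form a smooth equivalence relation, then $\asdimB(Y,G) \le D$.
\end{cor}

\begin{proof}
    We use two standard consequences of the Lusin--Novikov theorem (see \cite[Theorem 18.10]{Kec95} and \cite[Proposition 2.12]{Kec25}). First, a Borel set with countable sections has Borel projection. Thus $d_G$ is Borel, and quantifiers ranging over the component of a given point preserve Borelness. Second, smoothness yields a Borel map $s \colon Y \to Y$ that sends each component to one of its own points.

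    Use these points as base vertices, and let $F(y)=\HH(s(y),y)$, computed in the component of $y$. By Remark \ref{rem:Wright}, the coloring $y \mapsto c(F(y))$ satisfies the required bound, with the same constant on all components. To see that it is Borel, it suffices to show that $\{y \in Y \mid F(y) \cong Q\}$ is Borel for each finite poset $Q$.

    For any geodesic $s(y)=y_0,\dots,y_m=y$, the hyperplanes $h_1,\dots,h_m$ dual to its edges list $F(y)$ without repetition, and the usual description of halfspaces in a median graph gives
    \begin{align*}
        h_p^+=\{w \in Y \mid d_G(w,y_p)<d_G(w,y_{p-1})\}.
    \end{align*}
    So $F(y) \cong Q$ if and only if there are such a geodesic with $m=\#Q$ and an enumeration $q_1,\dots,q_m$ of $Q$ such that $q_p \le q_{p'} \iff h_{p'}^+ \subset h_p^+$ for all $p,p'$. This condition is built from $s$ and $d_G$ by quantifying over the component of $y$, so it is Borel.
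\end{proof}

\end{document}
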